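# A short proof of graded isomorphism and cancellation for Poisson algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaddis and Wang proved that two connected graded Poisson algebras, finitely generated in degree one, are graded isomorphic whenever they are isomorphic. They deduced a Zariski cancellation theorem. We give a short proof that uses no tangent spaces, no dimension counts and no induction on relations, and that treats the product and the bracket together. Finite generation turns out to be unnecessary, and the cancellation theorem needs no hypothesis on the Poisson center. We also give a direct proof of their cancellation theorem in dimension two.

## 1. Results and previous work

Algebras, homomorphisms and unadorned tensor products are over a field $k$. Adjoined polynomial variables are Poisson central. As in [GW], a Poisson algebra $A=\bigoplus_{n\ge0}A_n$ is *connected graded* if
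$$A_0=k,\qquad A_iA_j\subseteq A_{i+j},\qquad \{A_i,A_j\}\subseteq A_{i+j}.$$
Put $A_{<n}=\bigoplus_{i<n}A_i$ and $A_{\ge n}=\bigoplus_{i\ge n}A_i$. If $A_1$ generates $A$ as an algebra, then $A_{\ge n}=(A_{\ge1})^n$. We do not assume that $A_1$ is finite dimensional.

**Theorem 1.** *Let $A$ and $B$ be connected graded Poisson algebras generated in degree one. If $A\cong B$ as ungraded Poisson algebras, then $A\cong B$ as graded Poisson algebras.*

**Theorem 2.** *Let $A$ and $B$ be connected graded Poisson algebras generated in degree one. If $A[t_1,\dots,t_n]\cong B[s_1,\dots,s_n]$ as ungraded Poisson algebras, then $A\cong B$ as graded Poisson algebras.*

### What was known

Gaddis and Wang proved Theorem 1 for finitely generated algebras [GW, Theorem 4.2]. They proved Theorem 2 for finitely generated algebras, assuming also that the Poisson center of $A$ or of $B$ is generated in degrees at least two [GW, Theorem 4.5].

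Both results adapt theorems of Bell and Zhang on associative algebras [BZ1, Theorems 0.1 and 3.1]. The associative theorems were extended to graded path algebras by Gaddis [G], and in 2026 to algebras with semisimple degree-zero part by Dramburg [D]. These extensions also assume finite generation, and the cancellation theorem in [D] keeps the hypothesis on the center.

The existing proofs of the isomorphism theorem take two forms.

* Bell and Zhang compare tangent dimensions and choose adapted bases. They then prove by simultaneous induction that relations are preserved and that $\dim A_n=\dim B_n$. Gaddis and Wang repeat this argument, and add a coefficient comparison and a second induction for the bracket.
* Dramburg avoids bases. Let $J\subseteq A$ be the ideal corresponding to $B_{\ge1}$. He shifts the generators of $A$ into $J$ and observes that a relation of degree $n$, evaluated at the shifted generators, lies in $A_{<n}\cap J^n$. To show that this intersection is zero, he first proves $A=A_{<n}+J^n$ by induction. He then compares dimensions in both directions within a further induction [D, §§4–5]. He does not treat brackets.

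Both approaches depend on counting dimensions, even when $A_0=k$. Dramburg remarks that without local finiteness every step of his proof fails, although he knows no counterexample [D, §6].

### What is new

We keep three ideas from these papers: shifting the generators by scalars [BZ1], bounding the degree of a shifted relation from both sides [D], and passing to associated graded algebras [BZ1, Lemma 1.2].

The new idea is to let the shift depend polynomially on a parameter. The only intersection we then need is the trivial one,
$$A_{<n}\cap A_{\ge n}=0.$$
This replaces the comparison of tangent spaces, filtrations and Hilbert functions, together with the accompanying inductions. It also removes the hypothesis of finite generation. A separate observation in Section 3 removes the hypothesis on the center. To my knowledge, the argument and both strengthenings are new.

Section 4 gives a direct proof of the other cancellation result stated in the abstract of [GW], which concerns dimension two. No result from the references is used in any proof below.

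## 2. Proof of Theorem 1

Use the given isomorphism to regard $A$ and $B$ as one Poisson algebra with two gradings,
$$R=\bigoplus_n A_n=\bigoplus_n B_n .$$
Let $\beta\colon R\to B_0=k$ be the projection for the second grading. We shall show that $x\mapsto x-\beta(x)$, for $x\in A_1$, extends to a Poisson automorphism of $R$.

A *word of length $n$* is an expression built from $n$ letters, with repetitions allowed, using products and brackets. The empty word is $1$. A *relation of degree $n$* is an equality $r(x_1,\dots,x_m)=0$, where $x_i\in A_1$ and $r$ is a $k$-linear combination of words of length $n$.

**Step 1: rescale by the second grading.** Define a $k[u]$-linear map $\rho\colon R[u]\to R[u]$ by
$$\rho(b)=(1+u)^j\,b\qquad(b\in B_j).$$
It is a Poisson endomorphism, because both operations add $B$-degrees. It is the identity modulo $u$, so a nonzero $f\in R[u]$ and its image $\rho(f)$ have the same lowest-order coefficient in $u$. Since $A_{<n}\cap A_{\ge n}=0$, it follows that
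$$f\in A_{<n}[u]\ \text{ and }\ \rho(f)\in A_{\ge n}[u]\quad\Longrightarrow\quad f=0.\tag{$*$}$$

**Step 2: shift the generators.** For $x\in A_1$, let $c_x\in k[u]$ be the first component of $\rho(x)$ in the decomposition $R[u]=k[u]\oplus A_{\ge1}[u]$. Put $x'=x-c_x$. Then
$$\rho(x')=\rho(x)-c_x\in A_{\ge1}[u].$$

Given a relation $r(x_1,\dots,x_m)=0$ of degree $n$, put $f=r(x_1',\dots,x_m')$. On expanding $f$, the terms of top $A$-degree sum to $r(x_1,\dots,x_m)=0$, so $f\in A_{<n}[u]$. On the other hand,
$$\rho(f)=r\big(\rho(x_1'),\dots,\rho(x_m')\big)\in A_{\ge n}[u].$$
By $(*)$, $f=0$. Thus the shifted generators satisfy every relation.

**Step 3: set $u=-1$.** At $u=-1$ the polynomial $\rho(x)$ takes the scalar value $\beta(x)$, so $c_x(-1)=\beta(x)$. By Step 2, the substitution
$$x\longmapsto x-\beta(x)\qquad(x\in A_1)$$
preserves every relation. Each $A_n$ is spanned by words of length $n$ in elements of $A_1$. Substituting in these words therefore gives a well-defined Poisson endomorphism $\tau$ of $R$.

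The map $\tau-\mathrm{id}$ sends $A_n$ into $A_{<n}$. It is therefore locally nilpotent, and $\tau$ is bijective. Since $\tau(A_1)\subseteq B_{\ge1}$, we have $\tau(A_{\ge1})\subseteq B_{\ge1}$. Equality holds because both sides have codimension one. Taking powers gives $\tau(A_{\ge n})=B_{\ge n}$ for all $n$. Hence $\tau$ induces an isomorphism of graded Poisson algebras
$$A\cong\bigoplus_n A_{\ge n}/A_{\ge n+1}\ \xrightarrow{\ \sim\ }\ \bigoplus_n B_{\ge n}/B_{\ge n+1}\cong B.\qquad\blacksquare$$

## 3. Proof of Theorem 2

Give all the variables degree one. By Theorem 1, the two polynomial extensions are isomorphic as graded Poisson algebras. We remove the variables one at a time. It suffices to show that if
$$C=A[t]=B[s]$$
as connected graded Poisson algebras, with $\deg t=\deg s=1$, then $A\cong B$ as graded Poisson algebras.

We have $C_1=A_1\oplus kt=B_1\oplus ks$. One of the elements $t$, $s$, $t+s$ lies outside $A_1\cup B_1$. Indeed, if the first two do not, then $t\in B_1\setminus A_1$ and $s\in A_1\setminus B_1$, so $t+s$ lies in neither subspace.

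Call this element $w$. It is homogeneous and Poisson central, so $wC$ is a graded Poisson ideal. Since $w=\lambda t+a$ with $\lambda\in k^\times$ and $a\in A_1$, the natural map $A\to C/wC$ is bijective. Likewise, $B\to C/wC$ is bijective. Both maps are graded Poisson homomorphisms, so
$$A\cong C/wC\cong B.\qquad\blacksquare$$

**Remark.** If brackets are omitted and "Poisson central" is read as "central", Sections 2 and 3 apply to connected graded associative algebras, commutative or not. (In Section 3, the element $a=w-\lambda t$ is then central.) Thus both theorems of Bell and Zhang hold without finite generation, and their cancellation theorem holds without the hypothesis on the center. This settles the connected case of the finiteness question raised in [D, §6].

## 4. Dimension two

The following is [GW, Corollary 5.6]. In the terminology of that paper, it says that $A$ is strongly Poisson cancellative, and is universally Poisson cancellative when $k$ is algebraically closed.

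**Theorem 3.** *Let $\operatorname{char}k=0$, and let $A$ be a finitely generated Poisson domain of Krull dimension two with nonzero bracket. Let $S$ be a finitely generated commutative domain with zero bracket that admits a homomorphism $\eta\colon S\to k$. Assume that $S$ is a polynomial ring over $k$ or that $k$ is algebraically closed. Then, for every Poisson algebra $B$, a Poisson isomorphism $A\otimes S\cong B\otimes S$ implies $A\cong B$.*

We factor out an ideal of the center, as in [BZ2, Proposition 1.3] and [GW, Theorem 5.5]. Doing so in both cases at once avoids the results on detectability, Hopfian rings and Gelfand–Kirillov dimension used in [GW].

*Proof.* We first show that the Poisson center $K$ of $A$ is algebraic over $k$. Choose $a,b\in A$ with $\{a,b\}\ne0$, and suppose that $z\in K$ is transcendental. Since $\operatorname{trdeg}_kA=2$, there is a nonzero $P\in k[z][X,Y]$ with $P(a,b)=0$. Choose $P$ of least total degree in $X,Y$. Bracketing with $b$ and with $a$ gives
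$$P_X(a,b)\{a,b\}=0=P_Y(a,b)\{a,b\}.$$
As $A$ is a domain, minimality forces $P_X=P_Y=0$. In characteristic zero this makes $P$ a nonzero element of $k[z]$, contradicting $P(a,b)=0$. So $K$ is a domain algebraic over $k$, and hence a field.

Now identify $C=A\otimes S=B\otimes S'$, where $S'$ is a copy of $S$. Let $L$ and $Z$ be the Poisson centers of $B$ and $C$. Expanding elements in $k$-bases of $S$ and $S'$ shows that
$$Z=K\otimes S=L\otimes S'.$$
Either $S$ is a polynomial ring or $K=k$. In both cases $Z$ is a domain with the same transcendence degree as $S$. So $L$ is a domain containing no transcendental element, and it too is an algebraic field extension of $k$.

The homomorphism $\eta$ induces retractions $p\colon Z\to K$ and $q\colon Z\to L$. The composite
$$K\xrightarrow{\ q\ }L\xrightarrow{\ p\ }K$$
is a $k$-embedding of an algebraic extension into itself, so it is surjective. Hence $p|_L\colon L\to K$ is bijective. With $\mathfrak m=\ker p$, we get
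$$Z=K\oplus\mathfrak m=L\oplus\mathfrak m.$$
Multiplication identifies $C$ with both $A\otimes_KZ$ and $B\otimes_LZ$. Therefore
$$C=A\oplus\mathfrak mC=B\oplus\mathfrak mC.$$
The ideal $\mathfrak mC$ is Poisson because $\mathfrak m$ is Poisson central. Thus $A\cong C/\mathfrak mC\cong B$ as Poisson algebras. $\blacksquare$
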